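# Sharp bounds on the hadron–quark correspondence and the mass ordering of nuclear modification factors in Lund fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** PACIAE simulations indicate that above 2 GeV/$c$ a hadron has a smaller nuclear modification factor than its quark component, and that heavier hadrons are less suppressed. We treat both rules analytically in the collinear Lund chain, keeping all ranks and flavors and assuming no model of the medium. Under a convexity condition on the parton spectra, we bound the hadron $R_{AA}$ by an explicit multiple of an averaged parton $R_{AA}$. The bound is attained and tightens with transverse momentum. It shows that the two fragmentation tunes used in the simulations produce the first rule even without energy loss. We also obtain the optimal upper bound on the splitting caused by the hadron mass, valid for any modification of the parton spectra. With a common tune and a constant energy loss on a power-law spectrum, both rules are reversed. The results are exact for the chain, which is an idealization of the full event generator.

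## I. INTRODUCTION

Fast partons lose energy in the quark-gluon plasma formed at RHIC and the LHC. For a particle $X$, the resulting depletion in nucleus-nucleus ($AA$) collisions is measured by [1]

$$R_{AA}^X=\frac{1}{\langle N_{coll}\rangle}\frac{dN_X^{AA}/dp_T}{dN_X^{pp}/dp_T}.\tag{1}$$

We drop the subscript $AA$ below. Since hadrons are detected and partons are not, one needs to know how their two factors are related.

Sa *et al.* [2] compared a hadron $h$ with its quark component,

$$R^{h\text{-}q}=\frac{1}{\langle N_{coll}\rangle}\frac{\sum_q w_q^{AA}\,dN_q^{AA}/dp_T}{\sum_q w_q^{pp}\,dN_q^{pp}/dp_T},\qquad w_q=\frac{N_h}{N_q},\tag{2}$$

where $q$ runs over the constituents and $N$ denotes a multiplicity. Lei *et al.* [3] simulated it with PACIAE for three choices each of rapidity range, centrality, energy and system. They found $R^h<R^{h\text{-}q}$ above about 2 GeV/$c$ and ascribed this to energy loss during and after hadronization. They also found that $R^h$ generally increases with the hadron mass. They left open why the hadron–quark gap is smaller at low $p_T$.

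Related information comes from three kinds of work:

1. Numerical convolutions show that fragmentation distorts the parton suppression pattern [4].
2. Quenching-weight formulas give $R^h$ for a power-law spectrum, one parton channel and a typical momentum fraction [5,6].
3. Dynamical models give a mass hierarchy in some settings [7,8] and violate it in others [9].

Each of these fixes the spectra or the medium. To our knowledge, none gives conditions that guarantee the two rules or limits their size for an arbitrary medium.

We derive such conditions and limits for the iterative fragmentation scheme [10,11] on which PACIAE hadronization is built. The convolution formula is standard, as is the fact that heavier hadrons fragment harder [11,12]. Our tools, the likelihood-ratio order and one-step comparison of Markov chains, are also standard [13,14]. The new material is Results 1–3. The main difficulty is that a softer splitting lowers the momentum of one hadron but leaves more for all later ones, so two chains cannot be compared rank by rank.

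Section II defines the chain, Sec. III derives and discusses the results, and Sec. IV summarizes them.

## II. METHODOLOGY

The labels $A$ and $P$ stand for $AA$ and $pp$. Let $Q_i^A(k)$ and $Q_i^P(k)$ be the transverse momentum spectra $dN_i/dk$ of massless partons of type $i$ just before hadronization.

Each parton starts a string end. An end of type $j$ emits a hadron $h$ and becomes an end of type $j'$ with probability $P(h,j'|j)$. These probabilities are arbitrary but equal in the two systems, and there are finitely many types and species. Diquarks are allowed, and a gluon may be included as a type that fragments like a quark of random flavor.

The hadron takes a fraction $z$ of the light-cone momentum of the end, with the Lund density

$$f_h(z)=\frac{(1-z)^\alpha e^{-c_hy}}{z\,Z(\alpha,c_h)},\qquad y=\frac{1-z}{z},\qquad c_h=\beta\,(m_h^2+2\omega^2).\tag{3}$$

Here $\alpha\ge0$, $\beta>0$, and $Z$ is the normalization. The squared momentum transverse to the string is replaced by its mean $2\omega^2$. Given the species $h_1,h_2,\dots$, the fractions $z_1,z_2,\dots$ are independent. The hadron of rank $r$ carries the fraction $z_r\xi_r$ of the parton momentum, where $\xi_r=\prod_{j<r}(1-z_j)$.

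All hadrons follow the parton direction, at polar angle $\theta$. The variable that scales with $z$ is then

$$p=\tfrac12(E+|\mathbf p|)\sin\theta,\qquad p_T\le p\le p_T+\frac{m^2}{4p_T}.$$

We use $p$ throughout and indicate when a statement also holds at equal $p_T$ in a narrow pseudorapidity bin. The chain stops when the end momentum falls to a cutoff $k_0$. This makes multiplicities finite and does not affect spectra at $p>k_0$, where we work.

With $\psi_i(x)=Q_i(p/x)/x$, the primary hadron spectrum in tune $X$ is

$$F_h^X[Q](p)=\sum_{i,r}\mathbb E_i^X\big[\mathbf 1_{h_r=h}\,\psi_i(z_r\xi_r)\big]\equiv\sum_i\int_p^\infty\frac{dk}{k}\,D_{ih}^X(p/k)\,Q_i(k).\tag{4}$$

It follows that

$$R^h=H_h\,\bar R_h,\qquad H_h=\frac{F_h^A[Q^A]}{F_h^P[Q^A]},\qquad \bar R_h=\sum_i\int_p^\infty dk\,\pi_i(k)\,R^i(k),\tag{5}$$

where the weights $\pi_i(k)=D_{ih}^P(p/k)Q_i^P(k)/(kF_h^P[Q^P])$ are nonnegative with total weight one. Thus $\bar R_h$ averages the parton factors over flavors and over momenta above $p$, with weights fixed by $pp$ collisions. The factor $H_h$ equals one for a common tune.

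In the same notation, Eq. (2) reads

$$R^{h\text{-}q}=Y_h\sum_q\lambda_q\frac{R^q}{Y_q}.\tag{6}$$

Here $Y=N^A/(\langle N_{coll}\rangle N^P)$ is a momentum-integrated factor, and $\lambda_q\propto Q_q^P/N_q^P$ with $\sum_q\lambda_q=1$.

We call a probability density $g_1$ *softer* than $g_2$ if $g_1/g_2$ is nonincreasing. If in addition $b>0$ and $a/b$ is nondecreasing, Chebyshev's inequality gives

$$\langle a\rangle_1\langle b\rangle_2\le\langle a\rangle_2\langle b\rangle_1.\tag{7}$$

Indeed, the left side minus the right side is

$$\tfrac12\iint[a(z)b(z')-a(z')b(z)]\,[g_1(z)g_2(z')-g_1(z')g_2(z)]\,dz\,dz',$$

and the brackets have opposite signs. The inequality is reversed if $a/b$ is nonincreasing, and it is strict if both ratios are strictly monotonic. Taking $b=1$ shows that a softer variable is stochastically smaller.

The density (3) becomes softer when $\alpha$ increases or $c$ decreases. We therefore call the $AA$ tune softer if

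$$\alpha_A\ge\alpha_P,\qquad c_h^A\le c_h^P\quad\text{for all }h.\tag{8}$$

In GeV units, Ref. [3] uses $(\alpha,\beta,\omega)=(1.3,\,0.09,\,0.575)$ for $AA$ and $(0.1,\,0.58,\,0.36)$ for $pp$. Both $\beta$ and $\beta\omega^2$ are smaller in $AA$, so Eq. (8) holds for every mass.

Finally, let $n>1$ and $\nu=n-1$. We call a spectrum *$n$-steep above $p$* if $kQ(k)$ tends to zero at large $k$ and is a convex function of $k^{-\nu}$ for $k\ge p$. For a smooth spectrum with $\sigma=-d\ln(kQ)/d\ln k>0$, two differentiations turn the convexity condition into

$$n-1\le\sigma-\frac{d\ln\sigma}{d\ln k}\qquad(k\ge p).\tag{9}$$

The power law $k^{-n}$ is the borderline case.

## III. RESULTS AND DISCUSSIONS

### A. Fragmentation-parameter dependence

Let $t_{ir}$ be the probability that the rank-$r$ hadron from parton $i$ is $h$. The parton combination feeding that rank is $S_r=\sum_it_{ir}Q_i^A$. The flavor composition will enter through a single number $\kappa$, chosen so that

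$$S_s(k)\le\kappa\,S_r(k)\qquad\text{for all }s\ge r,\ k\ge p.\tag{10}$$

Let $f_-$ and $f_+$ be the densities (3) of the lightest and heaviest species, and put $\chi(z)=1-(1-z)^\nu$.

**Result 1.** *Suppose that Eqs. (8) and (10) hold and that every $Q_i^A$ is $n$-steep above $p$. Then*

$$R^h(p)\le\kappa\,C_h(n)\,\bar R_h(p),\qquad C_h(n)=\frac{\langle z^\nu\rangle_{f_h^A}}{\langle z^\nu\rangle_{f_h^P}}\,\frac{\langle\chi\rangle_{f_+^P}}{\langle\chi\rangle_{f_-^A}}.\tag{11}$$

*Equality holds with $\kappa=1$ if $Q_i^A\propto k^{-n}$, $S_r$ is independent of $r$, and all species share one splitting density within each tune.*

The derivation has three steps.

*Step 1: removing the flavor correlations.* Use the $AA$ spectra in $\psi_i$. Since $\psi_i(x)=kQ_i^A(k)/p$ with $k=p/x$, each $\psi_i$ is nonnegative, convex in $x^\nu$ on $[0,1]$, and zero at $x=0$. It is therefore nondecreasing. The functions

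$$\Psi_r=\sup_{s\ge r}\sum_it_{is}\psi_i$$

inherit these properties. They satisfy $\Psi_r\ge\Psi_{r+1}$ and, by Eq. (10),

$$\sum_it_{ir}\psi_i\le\Psi_r\le\kappa\sum_it_{ir}\psi_i.$$

Write $u^X=f_h^X$, $v^A=f_-^A$ and $v^P=f_+^P$. By Eq. (8), $u^A$ is softer than $u^P$ and $v^A$ is softer than $v^P$. Define

$$G^X=\sum_{r\ge1}\mathbb E\,\Psi_r\Big(z\prod_{j<r}(1-z_j)\Big),$$

with $z$ drawn from $u^X$ and the $z_j$ from $v^X$, all independently. The sum converges because $\Psi_r(x)\le\Psi_1(1)x^\nu$ and $\langle(1-z)^\nu\rangle<1$.

In the rank-$r$ term of Eq. (4), condition on the species sequence. The term is nonincreasing in each $z_j$ with $j<r$. Drawing these from the softest density can only raise it, and drawing them from the hardest can only lower it. After either replacement, the average over species gives $t_{ir}$. Hence

$$F_h^A[Q^A]\le G^A,\qquad F_h^P[Q^A]\ge G^P/\kappa.\tag{12}$$

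*Step 2: comparing one splitting.* For $0\le x\le1$, define the remaining yield of the $pp$ chain,

$$W_r(x)=\sum_{s\ge r}\mathbb E^P\,\Psi_s\Big(xz\prod_{j=r}^{s-1}(1-z_j)\Big).$$

Then $W_1(1)=G^P$ and each $W_r$ is convex in $x^\nu$. Comparing the two series term by term gives $W_r\ge W_{r+1}$.

Fix $x>0$ and put $\Delta(z)=W_r(x)-W_{r+1}(x(1-z))$. Separating the first term of $W_r$ gives

$$\langle\Psi_r(xz)\rangle_{u^P}=\langle\Delta\rangle_{v^P}.\tag{13}$$

Now write

$$\frac{\Delta(z)}{\chi(z)}=\frac{W_r(x)-W_{r+1}(x)}{\chi(z)}+\frac{W_{r+1}(x)-W_{r+1}(x(1-z))}{1-(1-z)^\nu}.$$

The first term is a nonnegative constant divided by an increasing function. The second is $x^\nu$ times the chord slope of a convex function between $x^\nu(1-z)^\nu$ and $x^\nu$. That slope cannot increase as the left endpoint moves left. So $\Delta/\chi$ is nonincreasing.

On the other hand, $\Psi_r(xz)/z^\nu$ is nondecreasing, by convexity and $\Psi_r(0)=0$. Applying Eq. (7) to each ratio gives

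$$\langle\Psi_r(xz)\rangle_{u^A}\le\frac{\langle z^\nu\rangle_{u^A}}{\langle z^\nu\rangle_{u^P}}\langle\Psi_r(xz)\rangle_{u^P},\qquad \langle\Delta\rangle_{v^P}\le\frac{\langle\chi\rangle_{v^P}}{\langle\chi\rangle_{v^A}}\langle\Delta\rangle_{v^A}.$$

With Eq. (13), these yield $\langle\Psi_r(xz)\rangle_{u^A}\le C_h\langle\Delta\rangle_{v^A}$, that is,

$$\langle\Psi_r(xz)\rangle_{u^A}+C_h\big\langle W_{r+1}(x(1-z))\big\rangle_{v^A}\le C_hW_r(x).\tag{14}$$

*Step 3: summing over ranks.* Put $x=\prod_{j<r}(1-z_j)$ in Eq. (14), average the $z_j$ with $v^A$, and sum over $r=1,\dots,N$. The $W$ terms telescope and the last one is nonnegative. The first $N$ terms of $G^A$ therefore sum to at most $C_hW_1(1)$. Letting $N\to\infty$ gives $G^A\le C_hG^P$, and Eqs. (5) and (12) give Eq. (11).

In the stated equality case, Eq. (4) is a geometric series with sum $S_1(p)\langle z^\nu\rangle/\langle\chi\rangle$. Hence $H_h=C_h$. ∎

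We now pass to the normalization of Refs. [2,3]. Assume the hypotheses of Result 1 above $p_T$, and let the partons share a factor $R^q(k)$ that is nonincreasing there. Since $p\ge p_T$, Eq. (5) gives $\bar R_h\le R^q(p_T)$. By Eq. (6), at equal $p_T$,

$$\frac{R^h}{R^{h\text{-}q}}\le\kappa\,C_h(n)\,\frac{\max_qY_q}{Y_h}.\tag{15}$$

The last factor does not depend on momentum.

Consider in particular the absence of any medium, $Q^A=\langle N_{coll}\rangle Q^P$, so that $Y_q=1$. For each species sequence, stochastic ordering lets us draw $z_j^A\le z_j^P$ for all $j$. The $AA$ chain then reaches the cutoff no earlier than the $pp$ chain, so $Y_h\ge1$. Therefore

$$R^h\le\kappa\,C_h(n)\,R^{h\text{-}q}\qquad\text{without any medium.}\tag{16}$$

The effect is sizable for the tunes of Ref. [3]. Take pions, with $m_\pi=0.14$ GeV, and $n=5$. Then $c^A\simeq0.06128$ and $c^P\simeq0.16170$. Let $I(c)=e^cE_1(c)$, where $E_1$ is the exponential integral. Its power series gives $I(c^A)<2.42$ and $I(c^P)<1.65$.

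The pion is the lightest species, so its $AA$ normalization cancels in $C_\pi$. Using $\chi/z=\sum_{j=0}^3(1-z)^j\le4$ and $\int_0^1(1-e^{-cy})\,dz=cI(c)$, we find

$$\frac{\langle z^4\rangle_{f_\pi^A}}{\langle\chi\rangle_{f_\pi^A}}\le\frac{B(4,2.3)}{\sum_{j=1}^4(1.3+j)^{-1}-4c^AI(c^A)}<\frac{0.0347}{0.565},$$

where $B$ is the beta function. For $pp$, Jensen's inequality and $Z\le I(c^P)$ give

$$\langle z^4\rangle_{f_\pi^P}\ge\frac{B(4,1.1)\,e^{-1.1c^P/3}}{I(c^P)}>0.116.$$

Since $\chi\le1$, it follows that $C_\pi(5)<0.53$.

For a meson chain with pair probabilities $u:d:s=1:1:0.3$ and equal spectra of the six light quarks and antiquarks, $S_r/S_1=3/2.3$ for $\pi^+$ at all $r\ge2$. Equation (16) then gives $R^{\pi}<0.70\,R^{\pi\text{-}q}$. In this example the change of tune alone opens a gap of more than 30%. The inequality $R^h<R^{h\text{-}q}$ is thus not by itself evidence of a hadronic medium.

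Result 1 extends to collinear decays with the same momentum-fraction law in both systems. A daughter at $p$ comes from parents at $p'\ge p$, where the hypotheses still hold. One then replaces $\kappa C_h$ by its largest value over the contributing primary species.

### B. Transverse momentum dependence

**Result 2.**

*(a) Under Eq. (8), $C_h(n)$ is nonincreasing in $n$, and $C_h(n)\sim\mathrm{const}\times n^{-(\alpha_A-\alpha_P)}$ at large $n$. The best factor $\kappa C_h$ available in Eq. (11) is nonincreasing in $p$.*

*(b) Without a medium, $R^h-R^{h\text{-}q}$ averages to zero over the full $pp$ hadron spectrum.*

*(c) Let the tunes be equal, and let the medium only lower parton momenta, conserving the number of each type. If the partons share a factor $R^q(k)$ that is strictly increasing above $p_T$, then $R^h>R^{h\text{-}q}$ at that $p_T$.*

For (a), take $\nu'>\nu$. The ratio $z^{\nu'}/z^\nu$ increases with $z$, so by Eq. (7) the first factor of $C_h$ cannot increase with $\nu$. With $w=(1-z)^\nu$, the ratio $\chi_{\nu'}/\chi_\nu=(1-w^{\nu'/\nu})/(1-w)$ is a chord slope of a convex function of $w$, so it decreases with $z$. By the reversed form of Eq. (7), the second factor cannot increase either.

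At large $\nu$, the region near $z=1$ gives $\langle z^\nu\rangle\sim\Gamma(\alpha+1)\nu^{-\alpha-1}/Z$, while $\langle\chi\rangle\to1$. This proves the asymptotic form. The last claim holds because any $n$ and $\kappa$ allowed at $p$ remain allowed at larger $p$.

For (b), Eq. (6) gives $R^{h\text{-}q}=Y_h$. By definition, $Y_h$ is the average of $R^h$ over the $pp$ hadron spectrum.

For (c), Eq. (5) gives $R^h=\bar R_h>R^q(p_T)$. Number conservation gives $Y_q=1$. A parton of lower momentum reaches the cutoff no later, so $Y_h\le1$. Equation (6) then gives $R^{h\text{-}q}\le R^q(p_T)$. ∎

The trend in (a) is explicit when all species share one density within each tune. Then $\chi=z$ at $n=2$, so $C(2)=1$, and $C(n)<1$ for all $n>2$ if the two densities differ. In the limit $c\to0$ and for integer $\nu$,

$$C(n)=\frac{d(\alpha_A)}{d(\alpha_P)},\qquad d(\alpha)=\frac{B(\nu,\alpha+1)}{\sum_{j=1}^{\nu}(\alpha+j)^{-1}}.\tag{17}$$

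For $\alpha_A=1.3$ and $\alpha_P=0.1$, this equals $1$, $0.57$, $0.39$ and $0.29$ at $n=2,3,4,5$.

As an illustration, take $Q\propto ke^{-k/T}$ and $\tau=p/T>2$. Equation (9) allows $n\le\tau-1-\tau/(\tau-2)$, which exceeds 2 when $\tau>3+\sqrt3$. For a shared density and $\kappa=1$, the suppression $H_h<1$ is therefore guaranteed above $2.37$ times the mean parton momentum $2T$. For a mean of 0.8 GeV/$c$ this is 1.9 GeV/$c$.

Parts (a) and (b) supply a mechanism for the observation left open in Ref. [3]. Without a medium, the deficit at high momentum must be balanced by an excess at lower momentum, so the gap changes sign. Once $\kappa C_h<1$, its guaranteed relative size grows as the spectrum steepens. We have proved that the bound is monotonic, but not that the gap itself is monotonic for every spectrum.

Part (c) shows that the first rule is not universal. Let $Q_i^P\propto k^{-n}$ at large $k$, and let every parton lose a momentum $\epsilon$ or come to rest. In the power-law region,

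$$R^q(k)=(1+\epsilon/k)^{-n}\tag{18}$$

is increasing, and the hadron is less suppressed than its quark component.

### C. Mass dependence

The spectrum of the string ends that emit $h$, summed over ranks, is

$$V_h(k)=\sum_{i,r}\mathbb E_i\big[\mathbf 1_{h_r=h}\,Q_i(k/\xi_r)/\xi_r\big].\tag{19}$$

Given $h_r=h$, the fraction $z_r$ is independent of $\xi_r$. Changing variables from $z$ to $y$ in Eq. (4) therefore gives

$$F_h(p)=\frac1{Z(\alpha,c_h)}\int_0^\infty dy\,\Big(\frac{y}{1+y}\Big)^{\alpha}e^{-c_hy}\,V_h\big(p(1+y)\big).\tag{20}$$

At fixed $V_h$, the integral is a Laplace transform in the squared mass.

Let $\mathcal R_h(m^2)$ be the nuclear modification factor obtained from Eq. (20) with $V_h^A$ and $V_h^P$ fixed and $m_h$ replaced by $m$. For two hadrons with $m_1<m_2$, at equal $p$,

$$\frac{R^{h_2}}{R^{h_1}}=\frac{\mathcal R_{h_2}(m_1^2)}{\mathcal R_{h_1}(m_1^2)}\times\frac{\mathcal R_{h_2}(m_2^2)}{\mathcal R_{h_2}(m_1^2)}\equiv M_{\rm flavor}\,M_{\rm mass}.\tag{21}$$

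If every end emits the two species in a fixed ratio, then $V_{h_2}\propto V_{h_1}$ and $M_{\rm flavor}=1$. In the usual flavor scheme [12] this covers the spin partners $\rho^+/\pi^+$ and $K^{*+}/K^+$.

Define also

$$\mathcal N(m^2)=\frac{Z(\alpha_P,c^P)}{Z(\alpha_A,c^A)},\qquad J(c)=\int_0^\infty\frac{y^{\alpha_P}e^{-cy}}{(1+y)^{\alpha_P+n}}\,dy.$$

The factor $\mathcal N$ is independent of momentum and of the parton spectra. It equals one for a common tune.

**Result 3.**

*(a) For a common tune, $M_{\rm mass}>1$ if $V_{h_2}^A/V_{h_2}^P$ is strictly decreasing above $p$, and $M_{\rm mass}<1$ if it is strictly increasing.*

*(b) Suppose that every $k^nQ_i^P(k)$ is nonincreasing above $p$, with $n>2$. Then, for any two tunes and any $AA$ parton spectra,*

$$\frac{\mathcal N(m_1^2)}{\mathcal N(m_2^2)}\,M_{\rm mass}\le\frac{J(c_1^P)}{J(c_2^P)}\le\exp\left[\frac{(\alpha_P+1)\,\beta_P\,(m_2^2-m_1^2)}{n-2}\right].\tag{22}$$

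*The first bound is optimal.*

To derive this, let $\langle y\rangle_X$ be the mean of $y$ with the integrand of Eq. (20) for $h_2$ as weight. Differentiation gives the exact relation

$$\frac{d}{dm^2}\ln\frac{\mathcal R_{h_2}}{\mathcal N}=\beta_P\langle y\rangle_P-\beta_A\langle y\rangle_A.\tag{23}$$

For a common tune, the ratio of the two weights is proportional to $V^A/V^P$ evaluated at $p(1+y)$. Equation (7) with $a=y$ and $b=1$ fixes the sign of Eq. (23) and proves (a).

For (b), Eq. (19) and $\xi_r\le1$ show that $k^nV^P(k)$ is nonincreasing above $p$. The $pp$ weight is therefore softer than the integrand of $J(c)$, which is softer than that of $J(0)$. Hence

$$\langle y\rangle_P\le-\frac{d\ln J}{dc}\le\frac{B(\alpha_P+2,n-2)}{B(\alpha_P+1,n-1)}=\frac{\alpha_P+1}{n-2}.\tag{24}$$

Inserting this and $\langle y\rangle_A\ge0$ in Eq. (23), and integrating over $m^2$, gives Eq. (22).

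For optimality, take $Q_i^P\propto k^{-n}$ above $p$, which makes the first inequality in Eq. (24) an equality. Take $AA$ spectra that are positive just above $p$ and vanish above $(1+\delta)p$. Then $\langle y\rangle_A\le\delta$, and the bound is approached as $\delta\to0$. ∎

If the $pp$ spectra are power laws with a common exponent, Eq. (19) makes $V^A/V^P$ proportional to an average of the $R^i(k/\xi_r)$ with weights independent of $k$. Falling parton factors then give the ordering of Ref. [3] between spin partners, without any dead-cone effect. Rising ones give the opposite ordering. The example (18) thus reverses both rules.

The table evaluates the last member of Eq. (22), rounded upward, for $n=5$ and a common tune with $\alpha=0.1$ and $\beta=0.58\ \mathrm{GeV}^{-2}$.

| Pair | $K/\pi$ | $\Lambda/p$ | $K^*/K$ | $\rho/\pi$ | $\Xi/p$ | $\phi/\pi$ |
|---|---|---|---|---|---|---|
| $m_2^2-m_1^2$ (GeV$^2$) | 0.22 | 0.37 | 0.55 | 0.58 | 0.87 | 1.02 |
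| Upper bound on $M_{\rm mass}$ | 1.05 | 1.09 | 1.13 | 1.14 | 1.21 | 1.25 |

Under these conditions, no modification of the parton spectra can raise the primary $K^*$ factor more than 13% above the primary $K$ factor. For pairs of different flavor, any splitting beyond the table must come from $M_{\rm flavor}$ or from physics outside the chain. The bound depends on the difference of squared masses, whereas Ref. [3] interprets the ordering through relative mass differences.

At equal $p_T$ the heavier hadron has the larger $p$. The upper bound on the ratio therefore carries over wherever $R^{h_2}$ is falling. The sign statement (a) should be tested at equal $p$.

### D. Rapidity, centrality, energy and system size dependence

At fixed tunes, these four variables enter only through the parton spectra. Collinear fragmentation preserves pseudorapidity, so Eq. (4) also holds in any pseudorapidity window. Results 1–3 thus apply to every setting whose spectra meet the stated conditions, and the functions $C_h(n)$ and $J(c)$ are the same in all of them. This offers a reason why a scan with two fixed tunes finds the same inequality everywhere.

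The chain omits gluon kinks, deflection by transverse kicks, flavor-dependent $\alpha$, hadronic rescattering and coalescence. It also omits the extra rescaling of primary hadron momenta described in the preprint of Ref. [2]. We therefore do not determine what fraction of the PACIAE gap is due to the tunes. That fraction could be measured by hadronizing one partonic sample with both tunes, which gives $H_h$ directly.

## IV. SUMMARY

Within the collinear Lund chain, we have replaced two simulated regularities by quantitative statements that include all ranks and flavors.

A softer $AA$ tune gives $R^h\le\kappa C_h(n)\bar R_h$ for all $n$-steep spectra. The bound is attained, tightens with momentum, and requires no energy loss. For a common tune, the slope of the string-end modification factor sets the direction of the mass effect. Equation (22) gives the optimal upper limit on that effect for an arbitrary medium.

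Neither rule is universal: a constant energy loss on a power-law spectrum reverses both when the tunes are equal. Extending the bounds to strings with gluon kinks and transverse kicks remains open.
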